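\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cory}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\card}{card}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{A SHORT PROOF OF THE DIMENSION BOUNDS FOR BOUNDARIES OF SELF-AFFINE TILES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Veerman bounded the Hausdorff dimension of the boundary of an integral self-affine tile, and of the part of that boundary inside any ball, in terms of eigenvalues of a transition matrix. We give a short proof of his theorem. The lower bound comes from weighing a finite cover with one non-negative eigenvector, and the local statement from countable stability of dimension. No measure is constructed on the boundary, and no theorem on graph-directed sets is used. The estimates hold for all standard digit sets, including the exceptional ones left out of the original theorem.
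\end{abstract}

\section{Introduction}

This note concerns the boundaries of the tiles that arise from radix expansions in $\R^n$. The terminology is that of Veerman \cite{Ve}.

\begin{defn}
A standard pair $(M,R)$ consists of an $n\times n$ integer matrix $M$ whose eigenvalues all have modulus greater than $1$, and a set $R\subset\Z^n$ with exactly one point in each class of $\Z^n/M\Z^n$.
\end{defn}

Put $m=|\det M|=\card R$, and let $m_-$ be the smallest modulus of an eigenvalue of $M$. The pair determines a unique non-empty compact set $\Lambda$ with
\[
M\Lambda=\Lambda+R .
\]
Translating $R$ only translates $\Lambda$, so we assume $0\in R$. Then $0\in\Lambda$.

Let $L=\Z[M,R]$ be the smallest $M$-invariant subgroup of $\Z^n$ containing $R$. The pair is \emph{primitive} if $L=\Z^n$. We say that $\Lambda$ is a \emph{tile by $L$} if its translates by $L$ cover $\R^n$ and meet pairwise in Lebesgue null sets. A standard pair is \emph{exceptional} if, in some basis of $\Z^n$, the matrix $M$ is block triangular and $R$ has the quasi-product form of \cite{LW}. Otherwise it is \emph{regular}. As in \cite{Ve}, regularity is used only through the following result.

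\begin{theo}[Lagarias and Wang \cite{LW}, as quoted in \cite{Ve}]\label{LW}
For a regular standard pair, $\Lambda$ is a tile by $L$.
\end{theo}

The \emph{transition matrix} $T$ is indexed by the finite set $S=(\Lambda-\Lambda)\cap\Z^n$ and has entries
\[
T_{ij}=\card\{(r,r')\in R\times R : Mj+r'-r=i\}.
\]
Since $T_{-i,-j}=T_{ij}$, it preserves the space of even vectors, those with $v_{-i}=v_i$. Its restriction to that space is called $T^+$.

\begin{defn}
A special eigenvalue of $T$ is an eigenvalue of $T^+$ that lies in the real interval $[m_-^{n-1},m)$.
\end{defn}

We prove the main theorem of \cite{Ve}, which is Theorem 1.8 there.

\begin{theo}\label{main}
Let $(M,R)$ be a regular standard pair.\\
1) The matrix $T$ has a largest special eigenvalue $\lambda$, and
\[
n+\frac{\ln\lambda-\ln m}{\ln m_-}\le\Hdim\partial\Lambda\le\frac{\ln\lambda}{\ln m_-}.
\]
Moreover $\lambda$ is next-to-leading: every eigenvalue of $T$ has modulus $m$ or modulus at most $\lambda$.\\
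2) For every open set $V$ meeting $\partial\Lambda$ there is a special eigenvalue $\lambda_V$ with
\[
n+\frac{\ln\lambda_V-\ln m}{\ln m_-}\le\Hdim(\partial\Lambda\cap V)\le\frac{\ln\lambda_V}{\ln m_-}.
\]
\end{theo}

\noindent{\bf Remark:} Our proof of 2) does not use regularity. So 2) holds for exceptional pairs too, as Veerman expected, and one may take $V=\R^n$. For those pairs we do not prove that $\lambda_{\R^n}$ is the largest special eigenvalue.

\medskip
If $m=m_-^n$, the two bounds coincide.

\begin{cory}
If all eigenvalues of $M$ have the same modulus, the inequalities of Theorem \ref{main} are equalities.
\end{cory}

The proof in \cite{Ve} approximates $\partial\Lambda$ by finite sets. It counts their points in a ball by means of the contact matrix of Gr\"ochenig and Haas \cite{GH}, controlling the errors near the edge of the ball and the polynomial factors from Jordan blocks. The upper bound then comes from auxiliary self-affine sets, and the lower bound from a weak limit of counting measures.

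The closest earlier work is that of Strichartz and Wang \cite{SW}, who describe $\partial\Lambda$ as a graph-directed set and compute its dimension when $M$ is a similarity. See also \cite{DKV,HLR}, and \cite{FFIW} for estimates in the setting of Pisot substitutions. The usual route from such a description to a dimension is to verify an open set condition and apply the theorem of Mauldin and Williams \cite{MW} to the strongly connected components of the graph. For general $M$ one first replaces the Euclidean norm by the pseudo-norm of He and Lau \cite{HL}; see \cite{AL,LL,Ba2}. We know of no proof of the local statement 2) other than Veerman's.

We borrow three things from this literature. The subdivision of the sets $\Lambda\cap(\Lambda+j)$ is that of \cite{SW}. The Baire argument of Lemma \ref{cells} is Bandt's \cite{Ba1}. Weighting by a Perron vector is the classical device used in \cite{MW}, and inequality (\ref{kraft}) is a finite form of the mass distribution principle \cite{Fa}.

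The simplification is that the other steps can be dropped. We count pieces of the boundary by the volume of the small copies of $\Lambda$ that contain them. This replaces both the open set condition for the boundary and the pseudo-norm. A non-negative eigenvector suffices, so the graph need not be decomposed. The same count shows that $\lambda<m$. Finally, $\partial\Lambda\cap V$ is a countable union of affine copies of finitely many sets, so the local statement needs no estimate of its own.

We use the basic properties of Hausdorff measure $\mathcal H^s$ and dimension \cite{Fa}, and two facts about the spectral radius $\rho$ of a square matrix $A$ \cite{HJ}. First, $\|A^k\|^{1/k}\to\rho$. Second (Perron--Frobenius), if $A\ge0$ then $\rho$ is an eigenvalue with non-negative left and right eigenvectors.

Section 2 cuts the boundary into pieces. Sections 3 and 4 prove the two bounds, and Section 5 identifies the eigenvalues. This completes the proof under the convention of \cite{Ve}, where $L$ is first normalized to be $\Z^n$. Section 6 shows that the normalization can be omitted, and Section 7 gives an example.

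\section{The Pieces of the Boundary}

In this section we reduce the theorem to a question about finitely many sets. Until Theorem \ref{LW} is invoked in Section 5, $(M,R)$ is any standard pair. Lebesgue measure is denoted by $\mu$.

The set $R_k=R+MR+\dots+M^{k-1}R$, with $R_0=\{0\}$, has one point in each class of $\Z^n/M^k\Z^n$. A \emph{cell of level $k$} is a set $M^{-k}(\Lambda+z)$ with $z\in\Z^n$. Those with $z\in R_k$ have union $\Lambda$, and we call them the cells of $\Lambda$. Fix any $b$ with $1<b<m_-$. Since $M^{-1}$ has spectral radius $1/m_-$, cells of level $k$ have diameter at most $Cb^{-k}$, with $C$ independent of $k$.

\begin{lem}\label{cells}
$\Lambda$ has non-empty interior, and distinct cells of $\Lambda$ of the same level meet in null sets.
\end{lem}

\begin{proof}
The closed set $\Lambda+\Z^n$ contains $M^{-k}R_k+\Z^n=M^{-k}\Z^n$ for every $k$, so it is all of $\R^n$. By Baire's theorem $\Lambda$ has an interior point. The $m^k$ cells of $\Lambda$ of level $k$ have measure $m^{-k}\mu(\Lambda)$ each and cover $\Lambda$, so their overlaps are null.
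\end{proof}

The set $B_j=\Lambda\cap(\Lambda+j)$, $j\in\Z^n$, is non-empty exactly when $j\in S$. Put
\[
S_0=\{j\in S:\mu(B_j)=0\}.
\]

\begin{lem}\label{boundary}
$\partial\Lambda=\bigcup_{j\in S_0}B_j$.
\end{lem}

\begin{proof}
Some cell $M^{-k}(\Lambda+a)$, $a\in R_k$, lies in the interior of $\Lambda$. So $\Lambda$ lies in the interior of $\bigcup_{a'\in R_k}(\Lambda+a'-a)$. A point of $\partial\Lambda$ is a limit of points outside $\Lambda$, and therefore lies in $\Lambda+a'-a$ for some $a'\ne a$. By Lemma \ref{cells}, $a'-a\in S_0$.

Conversely, if a point of $B_j$ is interior to $\Lambda$, then a small cell of $\Lambda+j$ containing it lies in $B_j$. Hence $j\notin S_0$.
\end{proof}

A \emph{piece of level $k$} is an ordered pair $(z,z')$ of points of $\Z^n$ whose cells of level $k$ meet. Its \emph{type} is $j=z'-z\in S$. Pieces are counted as pairs, but we also regard a piece as the set
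\[
M^{-k}(\Lambda+z)\cap M^{-k}(\Lambda+z')=M^{-k}(B_j+z),
\]
an affine copy of $B_j$. Its \emph{children} are the pieces of level $k+1$ of the form $(Mz+r,Mz'+r')$ with $r,r'\in R$. Such a child has type $Mj+r'-r$. Subdividing both cells shows that
\begin{equation}\label{children}
\begin{array}{l}
\text{every piece is the union of its children, and}\\
\text{a piece of type $j$ has exactly $T_{ij}$ children of type $i$.}
\end{array}
\end{equation}
Every integer point is uniquely of the form $Mz+r$, so a piece of positive level has exactly one parent.

The set $B_j$ is the piece $(0,j)$ of level $0$. This piece and its descendants are the \emph{pieces of $B_j$}. Their first cells are cells of $\Lambda$, and $(T^k)_{ij}$ of them have level $k$ and type $i$.

Call a non-empty set $I\subset S_0$ \emph{closed} if $j\in I$ and $T_{ij}>0$ imply $i\in I$. For such a set, let $\lambda_I$ be the spectral radius of $T_I=(T_{ij})_{i,j\in I}$. Every piece has a child, so no power of the integer matrix $T_I$ vanishes, and $\lambda_I\ge1$.

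For an open set $V$ meeting $\partial\Lambda$, consider the pieces of the sets $B_j$, $j\in S_0$, that are contained in $V$. Let $I(V)$ be the set of their types.

\begin{lem}\label{local}
$I(V)$ is a closed subset of $S_0$, $I(\R^n)=S_0$, and
\[
\Hdim(\partial\Lambda\cap V)=\max_{j\in I(V)}\Hdim B_j .
\]
\end{lem}

\begin{proof}
By Lemma \ref{boundary} and (\ref{children}), each point of $\partial\Lambda\cap V$ lies in a piece of every level, and that piece lies in $V$ once the level is large. Thus $\partial\Lambda\cap V$ is the union of the countably many pieces under consideration. The formula follows, because a piece of type $j$ has the dimension of $B_j$. These pieces are null, so $I(V)\subset S_0$, and their children lie in $V$, so $I(V)$ is closed. The pieces of level $0$ give $I(\R^n)=S_0$.
\end{proof}

\section{The Upper Bound}

For this bound we cover by the pieces of a single level.

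\begin{prop}\label{upper}
If $I$ is closed, then $\Hdim B_j\le \ln\lambda_I/\ln m_-$ for all $j\in I$.
\end{prop}

\begin{proof}
Let $\eta>\lambda_I$. The set $B_j$ is covered by its $\sum_i(T_I^k)_{ij}=O(\eta^k)$ pieces of level $k$, each of diameter at most $Cb^{-k}$. Hence $\Hdim B_j\le\ln\eta/\ln b$. Let $\eta\to\lambda_I$ and $b\to m_-$.
\end{proof}

\section{The Lower Bound}

Here we give the pieces weights and show that a small ball meets little weight.

\begin{prop}\label{lower}
If $I$ is closed, then $\lambda_I<m$, and for some $j\in I$
\[
\Hdim B_j\ge n+\frac{\ln\lambda_I-\ln m}{\ln m_-}.
\]
\end{prop}

\begin{proof}
Take a non-negative row vector $u$ with $uT_I=\lambda_Iu$, scaled so that its largest entry is $u_j=1$. Give a piece of $B_j$ of level $k$ and type $i$ the weight $u_i\lambda_I^{-k}$. Then $B_j$ has weight $1$, and by (\ref{children}) the weight of a piece is the sum of the weights of its children. Put
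\[
s=n+\frac{\ln\lambda_I-\ln m}{\ln b}.
\]

Let $U$ be a ball of radius $b^{-k}$, where $k\ge0$ is an integer. Let $w(U)$ be the total weight of the pieces of $B_j$ of level $k$ that meet $U$. The first cell of such a piece lies in the concentric ball of radius $(1+C)b^{-k}$. By Lemma \ref{cells}, that ball has room for only $O(m^kb^{-nk})$ cells of $\Lambda$ of level $k$. A piece is determined by its first cell and its type, and it weighs at most $\lambda_I^{-k}$. Therefore
\[
w(U)\le C'm^kb^{-nk}\lambda_I^{-k}=C'(b^{-k})^s,
\]
with $C'$ independent of $U$ and $k$.

Now let finitely many balls $U_\alpha$ of radii $b^{-k_\alpha}$ cover $B_j$. The pieces of $B_j$ of level $\max_\alpha k_\alpha$ have total weight $1$. Each is non-empty, so it meets some $U_\alpha$, and then so does its ancestor of level $k_\alpha$ (possibly the piece itself). Hence
\begin{equation}\label{kraft}
1\le\sum_\alpha w(U_\alpha)\le C'\sum_\alpha (b^{-k_\alpha})^s .
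\end{equation}

If $s>0$, this gives $\mathcal H^s(B_j)>0$. Indeed, otherwise we could cover $B_j$ by open balls whose radii have $s$-th powers of arbitrarily small sum. Rounding the radii up to powers of $1/b$ and passing to a finite subcover would contradict (\ref{kraft}).

So $\Hdim B_j\ge s$, which is also true if $s\le0$. Since $B_j$ is Lebesgue null, $\mathcal H^n(B_j)=0$. This forces $s<n$, that is, $\lambda_I<m$. Finally let $b\to m_-$.
\end{proof}

\section{The Special Eigenvalues}

It remains to locate the numbers $\lambda_{I(V)}$ in the spectrum of $T$.

\begin{lem}\label{special}
For every open set $V$ meeting $\partial\Lambda$, $\lambda_{I(V)}$ is a special eigenvalue.
\end{lem}

\begin{proof}
Write $I=I(V)$. Take a non-negative right eigenvector $v$ of $T_I$ for $\lambda_I$, and extend it by zero to $S$. As $I$ is closed, $Tv=\lambda_Iv$. Then $(v_i+v_{-i})_{i\in S}$ is a non-zero even eigenvector, so $\lambda_I$ is an eigenvalue of $T^+$. By Proposition \ref{lower}, $\lambda_I<m$.

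An open ball in $V$ centered on $\partial\Lambda$ contains a cell of $\Lambda$ and a point outside $\Lambda$. So it contains a small ball $U\subset\Lambda$ and a translate $U+y$ disjoint from $\Lambda$. For each $x\in U$, the segment from $x$ to $x+y$ meets $\partial\Lambda\cap V$. The orthogonal projection of $\partial\Lambda\cap V$ along $y$ therefore contains an $(n-1)$-dimensional ball, and $\Hdim(\partial\Lambda\cap V)\ge n-1$. Lemma \ref{local} and Proposition \ref{upper} now give $\lambda_I\ge m_-^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement 2), with $\lambda_V=\lambda_{I(V)}$, follows from Lemma \ref{local}, Propositions \ref{upper} and \ref{lower}, and Lemma \ref{special}.

Taking $V=\R^n$ gives the inequalities of 1) for the special eigenvalue $\lambda=\lambda_{S_0}$. It remains to show that every eigenvalue of $T$ has modulus $m$ or modulus at most $\lambda$. This also makes $\lambda$ the largest special eigenvalue.

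By Theorem \ref{LW}, $\Lambda$ is a tile by $L$. If $L=\Z^n$, then $S_0=S\setminus\{0\}$. Since $S_0$ is closed, $T$ is block triangular with diagonal blocks $T_{S_0}$ and $T_{00}=m$, and the claim follows. For $L\ne\Z^n$ it is Proposition \ref{nonprim} below.
\end{proof}

\section{Pairs That Are Not Primitive}

In \cite{Ve} a non-primitive pair is first rewritten in a basis of $L$. The set $\Lambda$ then becomes a tile by $\Z^n$, and the argument just given applies. This change of basis alters $T$, however. We show here that the theorem also holds for the unaltered matrix.

\begin{prop}\label{nonprim}
If $\Lambda$ is a tile by $L$, then every eigenvalue $\theta$ of $T$ with $|\theta|>\lambda_{S_0}$ has modulus $m$.
\end{prop}

\begin{proof}
The group $\Z^n/L$ is finite, and $M$ maps it onto itself because $\Z^n=R+M\Z^n$. So some power $M^p$, $p\ge1$, acts on it as the identity. Let $k$ run through the positive multiples of $p$. Define the carry $c_k(z)\in\Z^n$ of $z\in\Z^n$ by $z\in R_k+M^kc_k(z)$. Then $c_k(z)\equiv z \pmod L$.

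For $a\in R_k$ and $i\in S$, the piece $(a,a+i)$ of level $k$ is a piece of $B_j$ with $j=c_k(a+i)$. Counting pieces gives, for any function $f$ on $S$,
\begin{equation}\label{carry}
(T^kf)(i)=\sum_{a\in R_k}f(c_k(a+i)).
\end{equation}

Fix $\eta$ with $\lambda_{S_0}<\eta<|\theta|$. For $\ell\in L$, let $N_k(\ell)$ be the number of classes $z$ modulo $M^k\Z^n$ with $c_k(z+\ell)\ne c_k(z)$. The non-zero points of $S\cap L$ belong to $S_0$. If $\ell$ is one of them, taking representatives $z\in R_k$ gives
\[
N_k(\ell)=\sum_{j\in S\cap L,\ j\ne0}(T_{S_0}^k)_{\ell j}=O(\eta^k).
\]
The symmetric set $S\cap L$ generates $L$, since the translates of $\Lambda$ by $L$ form a locally finite closed cover of the connected space $\R^n$. As $N_k$ is subadditive, $N_k(\ell)=O(\eta^k)$ for every $\ell\in L$.

Now let $Tf=\theta f$ with $f\ne0$. If $i,i'\in S$ are congruent modulo $L$, then (\ref{carry}) gives
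\[
|\theta|^k\,|f(i)-f(i')|\le 2\max|f|\cdot N_k(i-i')=O(\eta^k),
\]
so $f(i)=f(i')$. With $k=p$, equation (\ref{carry}) now reads $\theta^pf=m^pf$.
\end{proof}

\section{An Example}

We end with a case in which the set $I(V)$ changes the answer.

\begin{exam}
Let $M$ be $4$ times the $2\times2$ identity and $R=\{0,2,3,5\}\times\{0,1,2,3\}$. Then $\Hdim\partial\Lambda=\ln12/\ln4$, while $\Hdim(\partial\Lambda\cap V)=1$ for some open balls $V$.
\end{exam}

\begin{proof}
Here $\Lambda=\Lambda_1\times[0,1]$, where $\Lambda_1\subset[0,5/3]$ is the tile by $\Z$ generated by $(4,\{0,2,3,5\})$; compare \cite[Example 7.3]{Ve}. So $S=\{-1,0,1\}^2$, $S_0=S\setminus\{0\}$, and
\[
T=\begin{pmatrix}2&1&1\\0&4&0\\1&1&2\end{pmatrix}\otimes
\begin{pmatrix}1&3&0\\0&4&0\\0&3&1\end{pmatrix}.
\]
The factors have eigenvalues $4,3,1$ and $4,1,1$, so $\lambda=12$. If $V$ is a small ball around $(x,0)$ with $x$ interior to $\Lambda_1$, then $I(V)=\{-1,0,1\}\times\{-1\}$. In that case $T_{I(V)}$ is the first factor, and $\lambda_V=4$.
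\end{proof}

\end{document}
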